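\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Text}{T_{\rm ext}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A dynamical isoperimetric principle via shadows]{A dynamical isoperimetric principle for crystalline and nonlocal curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the lifespan of the gradient flow of a general translation invariant submodular perimeter in $\R^{n+1}$, starting from an arbitrary compact set. The estimate uses only the shadows of the evolving sets, and needs neither inverse curvature flow nor regularity theory. For a surface tension $\varphi$ whose Wulff shape $Y$ is a zonoid, which includes the crystalline energies of lattice pair interactions, we obtain the optimal bound
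\[
\Text(\overline\Omega)\le \frac1{2n}\left(\frac{P_\varphi(\Omega)}{P_\varphi(Y)}\right)^{2/n}.
\]
For fractional mean curvature flow of order $s$, no smooth domain outlives the ball of equal fractional perimeter by more than a factor $\exp(s(1-s)/n^2)$; in $\R^3$ our factor is below $1.03$. The method also extends Topping's lower bound for total mean curvature to all dimensions.
\end{abstract}
\maketitle

\section{Introduction}

How long can a set of given perimeter survive under curvature flow? For mean curvature flow in $\R^{n+1}$, Evans and Spruck \cite{ES} bounded the extinction time by a constant times the area to the power $2/n$. Choi, Du, Park and Youn \cite{CDPY} recently found the best constant and showed that the round sphere is extremal. They pass to the outward minimizing hull, regularize the flow, and apply the Minkowski inequality of \cite{HI,AFM} to its time slices.

The same question makes sense for the gradient flow of any perimeter. The main examples are crystalline flows \cite{CMP2,CMNP} and nonlocal flows such as fractional mean curvature flow \cite{Imb,CMP1}. For smooth elliptic surface tensions there is an anisotropic Minkowski inequality \cite{XY}, but the argument of \cite{CDPY} relies on elliptic regularity that is not available for crystals. For the fractional flow, Cabr\'e, Cozzi and Csat\'o \cite{CCC} bounded the lifespan of a smooth convex solution in terms of its classical area, with a nonsharp constant.

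In this paper we give one argument for all of these flows.

\subsection{Main results}
Throughout, $n\ge1$, $N=n+1$, and $\omega_k$ is the volume of the unit ball $B^k$. A \emph{zonoid} is a convex body $W\subset\R^N$ with nonempty interior whose support function has the form
\begin{equation}\label{zonoid}
h_W(p)=\int_{\Sn}|p\cdot e|\,dm(e)
\end{equation}
for a finite measure $m\ge0$. For the unit ball one takes $dm=de/(2\omega_n)$. We consider the flow with outward normal velocity
\[
V=-h_W(\nu)\,H_P ,
\]
where $H_P$ is the first variation of a perimeter $P$. Perimeters and $(P,W)$-flows are defined in Section \ref{prelim}. For a flow $(K_t)$ starting from a compact set $K$, put
\[
\Text(K)=\sup\{t:K_t\neq\varnothing\},\qquad
P^+(K)=\inf\{P(U):U\supset K\text{ bounded and open}\}.
\]
In the examples below, $P^+(\overline\Omega)\le P(\Omega)$ whenever $\Omega$ is smooth or convex.

For a bounded measurable set $A$ and $e\in\Sn$, the \emph{shadow} of $A$ is
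\[
A_e=\{y\in e^\perp:\mathcal H^1(A\cap(y+\R e))>0\}.
\]
For $D\subset e^\perp$, let $P_e(D)$ be the perimeter per unit length of the cylinder over $D$; see \eqref{cyl}. Define the nondecreasing function
\begin{equation}\label{Lambda}
\Lambda(v)=\inf\Big\{2\int_{\Sn}P_e(A_e)\,dm(e):|A|\ge v\Big\},
\end{equation}
where the integral is an upper integral. We write $U^*$ for the outward minimizing hull of $U$.

\begin{theorem}[General extinction estimate]\label{general}
Let $P$ be a perimeter, $W$ a zonoid, and $(K_t)$ a $(P,W)$-flow starting from $K$. If $U\supset K$ is bounded and open and $K_t\ne\varnothing$, then
\[
t\le\int_{|K_t|}^{|U^*|}\frac{dv}{\Lambda(v)}.
\]
\end{theorem}

For a norm $\varphi$, let $P_\varphi(E)=\int_{\partial^*E}\varphi(\nu)\,d\mathcal H^n$, and let $Y$ be its Wulff shape, so that $h_Y=\varphi$.

\begin{theorem}[Anisotropic and crystalline flows]\label{crystal}
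Let $\varphi$ be any norm and $W$ any zonoid, scaled so that $|W|=|Y|$. Let $(K_t)$ be the level set flow of a compact set $K$ under $V=-h_W(\nu)H_\varphi$, and define $R$ by $P_\varphi^+(K)=P_\varphi(RY)$. Then
\begin{equation}\label{crystalbound}
\Text(K)\le\frac{R^2}{2n},\qquad |K_t|\le|Y|\,(R^2-2nt)_+^{N/2}.
\end{equation}
If $Y$ is a zonoid and $W=Y$, both bounds are attained by $K=RY$. Whenever the first bound is attained and $R>0$, the set $K$ lies in a translate of $RY$, up to a null set.
\end{theorem}

\begin{remark}
The Wulff shape is a zonoid for every norm in the plane, for the $\ell^p$ norms with $1\le p\le2$, and for every crystalline norm $\varphi(p)=\sum_i\beta_i|p\cdot e_i|$ with $\beta_i>0$. The last class contains the cube, the hexagonal prism, the rhombic dodecahedron and the truncated octahedron. The Euclidean case gives a new proof of the extinction bound of \cite{CDPY} for level set flow.
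\end{remark}

For $0<s<1$, let $P_s(E)=\int_E\int_{E^c}|x-x'|^{-N-s}\,dx'dx$, and set
\begin{equation}\label{theta}
\theta_{n,s}=\frac2n\,
\frac{\Gamma\big(\frac{n+1+s}2\big)\Gamma\big(\frac{n+2-s}2\big)}
{\Gamma\big(\frac{n+s}2\big)\Gamma\big(\frac{n+1-s}2\big)}.
\end{equation}

\begin{theorem}[Fractional mean curvature flow]\label{fractional}
Let $(K_t)$ be the fractional level set flow of a compact set $K$. Let $(B_t)$ be the flow of a closed ball $B$ with $P_s(B)=P_s^+(K)$. Then
\[
\Text(K)\le\theta_{n,s}\,\Text(B),\qquad |K_t|\le|B_{t/\theta_{n,s}}|,
\]
and
\begin{equation}\label{thetabound}
1<\theta_{n,s}\le\min\Big\{\theta_{n,1/2},\ \exp\frac{s(1-s)}{n^2}\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
Numerically, $\theta_{1,1/2}<1.095$, $\theta_{2,1/2}<1.029$ and $\theta_{3,1/2}<1.014$. The ball shows that no factor below $1$ is possible, so the estimate is asymptotically optimal as $s\to0$, as $s\to1$, and as $n\to\infty$. We have not been able to replace $\theta_{n,s}$ by $1$.
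\end{remark}

The proof also gives a static inequality. Here $H$ is the sum of the principal curvatures and $\Per$ is the classical perimeter.

\begin{theorem}[Total mean curvature and shadows]\label{kubota}
Every bounded open set $\Omega\subset\R^{n+1}$ with smooth boundary satisfies
\[
\int_{\partial\Omega}H^+\,d\mathcal H^n\ge\frac1{\omega_n}\int_{\Sn}\Per(\Omega_e)\,de .
\]
\end{theorem}

\begin{remark}
For convex $\Omega$ equality holds, by Kubota's formula. If $n=2$ and $\Omega$ is connected, each shadow has at least the perimeter of its convex hull. We then recover Topping's bound for $\int H^+$ by the mean width \cite{Top}, which he proved using planar slices of the mean convex hull.
\end{remark}

\subsection{Proof strategy}
Consider first a smooth mean convex flow $\Omega_t$. The part of $\partial\Omega_t$ visible from the direction $e$ is a graph over the shadow. Integrating the mean curvature operator over this graph gives
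\[
\int_{\partial\Omega_t}H\,(\nu\cdot e)^+\ge\Per((\Omega_t)_e),
\]
because the jumps of the graph contribute with a favorable sign. Now average over $e$, apply the isoperimetric inequality in each shadow, and use the averaged Loomis--Whitney inequality. This yields
\[
-\frac d{dt}|\Omega_t|=\int_{\partial\Omega_t}H\ge n|\Sn|\left(\frac{|\Omega_t|}{\omega_N}\right)^{\frac{n-1}{n+1}},
\]
with equality for balls. Thus we follow the volume, whereas \cite{CDPY} follows the area.

For a general perimeter there may be no pointwise curvature and no divergence theorem. We therefore work with one step of the Almgren--Taylor--Wang scheme \cite{ATW}. We sweep the new set along $e$ by adding its translates one at a time. Submodularity bounds the cost of each translate, and in the limit we obtain the perimeter of the cylinder over the shadow. This telescoping is modeled on Petridis's proof of Pl\"unnecke's inequality \cite{Pet}.

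The averaged Loomis--Whitney inequality is due to Milman and Yehudayoff \cite{MY} for convex bodies. We need it for measurable sets and relative to a zonoid, so we include a proof. It combines optimal transport with the reweighting of zonotopes used by Ball \cite{Ball}. Optimal transport was applied to Loomis--Whitney inequalities in \cite{CGS}.

\subsection{Outline of proof}
Section \ref{prelim} sets up perimeters, hulls and the scheme. Section \ref{sweepsec} bounds the volume lost in one step by the cylinder perimeters of the shadows. Section \ref{LWsec} bounds the shadows by the volume. Section \ref{mainsec} proves the theorems.

\section{Preliminaries}\label{prelim}

Apart from the compact sets $K_t$, all sets are bounded and measurable, and inclusions hold up to null sets. We write $|\cdot|$ for Lebesgue measure in $\R^N$ or in a hyperplane. The following is a variant of the notion in \cite{CMP1}.

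\begin{definition}
A \emph{perimeter} is a set function $P$ with values in $[0,\infty]$ such that:
\begin{enumerate}
\item[(P1)] $P(\varnothing)=0$, $P$ is finite on balls, and $P(E+z)=P(E)$;
\item[(P2)] $P(E\cup F)+P(E\cap F)\le P(E)+P(F)$;
\item[(P3)] $P$ is lower semicontinuous under $L^1$ convergence within a fixed ball;
\item[(P4)] $P(E\cap B)\le P(E)$ for every ball $B$.
\end{enumerate}
A set $E$ is \emph{outward minimizing} if $P(E)\le P(F)$ for all $F\supset E$.
\end{definition}

These properties are standard for $P_\varphi$. They also hold for
\[
P_J(E)=\int_E\int_{E^c}J(x-x')\,dx'dx=\int_{\R^N} J(z)\,|E\setminus(E+z)|\,dz
\]
when $J\ge0$ is even and $\int\min(1,|z|)J<\infty$. To see (P4), note that $|E\setminus(E+z)|$ is the integral, over the orbits $x+\mathbb Zz$, of the number of maximal runs of consecutive points in $E$. Intersecting with a convex set does not increase this number.

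Given $e\in\Sn$, write $x=(y,\tau)$ for $y+\tau e$ with $y\in e^\perp$. For $D\subset e^\perp$ define
\begin{equation}\label{cyl}
P_e(D)=\liminf_{L\to\infty}\frac1L\inf\big\{P(F):F\cap\{0<\tau<L\}=D\times(0,L)\big\}.
\end{equation}
Translation invariance gives $P_{-e}=P_e$. Keeping only the contribution of the slab, we find
\begin{equation}\label{cylex}
(P_\varphi)_e(D)\ge\int_{\partial^*D}\varphi(\nu)\,d\mathcal H^{n-1},\qquad
(P_J)_e(D)\ge\int_{\R^N}J(z)\,|D\setminus(D+z')|\,dz .
\end{equation}
Here $z'$ is the projection of $z$ to $e^\perp$, and the first integral is read as $+\infty$ if $D$ has infinite perimeter.

\begin{lemma}\label{exist}
Let $A$ be contained in a ball $B$, and let $g\in L^1(B)$. Then $P(F)-\int_Fg$ has a smallest minimizer among the sets $A\subset F\subset B$.
\end{lemma}

\begin{proof}
Let $\eta(F)\ge0$ be the functional minus its infimum, which is finite. By (P2),
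\[
\eta(F\cup F')+\eta(F\cap F')\le\eta(F)+\eta(F').
\]
Choose $F_j$ with $\eta(F_j)\le2^{-j}$. By (P3), $\eta(\bigcup_{j\ge k}F_j)\le2^{1-k}$, and so $\bigcap_k\bigcup_{j\ge k}F_j$ is a minimizer. For the same reasons, countable intersections of minimizers are minimizers. Intersect a sequence of minimizers whose volumes tend to the infimum of such volumes. The result is contained in every minimizer.
\end{proof}

By (P4) and Lemma \ref{exist}, $P$ has a smallest minimizer $U^*$ among the sets containing $U$. This \emph{hull} is outward minimizing, and $P(U^*)\le P(U)$.

Let $\dist(x,E)$ be the essential distance in the norm with unit ball $W$, and put
\[
\delta_E=\dist(\cdot,E^c),\qquad d_E=\delta_E-\dist(\cdot,E).
\]
For $h>0$ and $|E|>0$, let $S_hE$ be the smallest minimizer of
\[
\mathcal G_E(F)=P(F)-\frac1h\int_Fd_E .
\]
It exists by Lemma \ref{exist}, since (P4) confines the problem to a ball containing $E$. Put $S_h\varnothing=\varnothing$. The next lemma is well known; see \cite{DPL,ChN,CeN}.

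\begin{lemma}\label{scheme}
If $E_1\subset E_2$, then $S_hE_1\subset S_hE_2$. If $E$ is outward minimizing, then $A=S_hE$ is contained in $E$, is outward minimizing, and satisfies
\begin{equation}\label{inward}
P(A)\le P(F)+\frac1h\int_{A\setminus F}\delta_E\qquad\text{for all }F\subset A.
\end{equation}
\end{lemma}

\begin{proof}
Put $A_i=S_hE_i$. Since $d_{E_1}\le d_{E_2}$, (P2) gives
\[
\mathcal G_{E_1}(A_1\cap A_2)+\mathcal G_{E_2}(A_1\cup A_2)\le\mathcal G_{E_1}(A_1)+\mathcal G_{E_2}(A_2).
\]
Hence $A_1\cap A_2$ minimizes $\mathcal G_{E_1}$, and $A_1\subset A_2$.

If $E$ is outward minimizing, then $P(E)<\infty$, and (P2) gives $P(F\cap E)\le P(F)$ for every $F$. As $d_E\le0$ almost everywhere outside $E$, the set $A\cap E$ is a minimizer. Thus $A\subset E$. For $F\supset A$,
\[
P(F)\ge P(F\cap E)\ge P(A)+\frac1h\int_{(F\cap E)\setminus A}d_E\ge P(A).
\]
Finally, \eqref{inward} follows from minimality and $d_E\le\delta_E$.
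\end{proof}

\begin{definition}\label{flowdef}
A family of compact sets $(K_t)_{t\ge0}$ is a \emph{$(P,W)$-flow} starting from $K$ if, for every bounded open $U\supset K$ and every $t\ge0$, there is an open set $O\supset K_t$ with
\[
O\subset S_h^{\lfloor t/h\rfloor}U\qquad\text{for all sufficiently small }h.
\]
\end{definition}

The level set flows in Theorems \ref{crystal} and \ref{fractional} have this property, by the following convergence theorem. Let $u_0$ be uniformly continuous and constant outside a compact set, and let $u_h$ be the function whose superlevel sets evolve by the scheme. Then $u_h$ converges locally uniformly to the unique level set solution $u$. This is proved in \cite{CMP1} for $P_s$ with $W=B^N$, and in \cite{CMNP} for $P_\varphi$ with arbitrary norm and mobility.

Indeed, take $u_0=-\min(1,\rho)$, where $\rho$ is the distance to $K$, so that $K_t=\{u(\cdot,t)\ge0\}$. Choose $a>0$ with $\{u_0\ge-3a\}\subset U$. For small $h$,
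\[
O:=\{u(\cdot,t)>-a\}\subset\{u_h(\cdot,t)>-2a\}\subset S_h^{\lfloor t/h\rfloor}U .
\]
The last inclusion is the discrete comparison principle. It does not depend on conventions for selecting minimizers, because the initial sets are nested at positive distance and the scheme commutes with translations.

\section{Sweeping and the volume lost in one step}\label{sweepsec}

\begin{lemma}[Sweeping lemma]\label{sweep}
Let $g\ge0$ be bounded and continuous on $\R^N$, and suppose that
\begin{equation}\label{hyp}
P(A)\le P(F)+\int_{A\setminus F}g\qquad\text{for all }F\subset A.
\end{equation}
Fix $e\in\Sn$. For $y\in A_e$, let $f(y)$ be the essential supremum of $A(y)=\{\tau:(y,\tau)\in A\}$. Then
\[
P_e(A_e)\le\int_{A_e}g(y,f(y))\,dy .
\]
\end{lemma}

\begin{proof}
Taking $F=\varnothing$ shows that $P(A)<\infty$. Write $D=A_e$. Choose an integer $a$ and a representative of $A$ contained in $D\times(-a,a)$. Fix an integer $L>2a$, and let $\eps=2^{-k}$.

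\emph{Step 1: adding translates.} Put
\[
U_j=\bigcup_{i=0}^j(A-i\eps e),\qquad G_j=U_{j-1}-\eps e,
\]
so that $U_j=A\cup G_j$. Apply (P2) to $A$ and $G_j$, and \eqref{hyp} with $F=A\cap G_j$. By translation invariance,
\begin{equation}\label{tele}
P(U_j)\le P(U_{j-1})+\int_{A\setminus G_j}g,\qquad |A\setminus G_j|=|U_j|-|U_{j-1}|.
\end{equation}
For $j\ge j_0:=2a/\eps$, the set $A\setminus G_j$ equals
\[
A^\eps=\{x\in A:x+i\eps e\notin A\text{ for all }i\ge1\}.
\]
Moreover $\sum_{j\le j_0}|A\setminus G_j|\le|U_{j_0}|\le4a|D|$. Summing \eqref{tele}, we obtain
\begin{equation}\label{summed}
P(U_{L/\eps})\le C+\frac L\eps\int_{A^\eps}g,\qquad C=P(A)+4a|D|\sup g .
\end{equation}

\emph{Step 2: $A^\eps$ concentrates at the top.} Fix $y\in D$. The section $A^\eps(y)$ meets each coset of $\eps\mathbb Z$ at most once, so it has measure at most $\eps$. Given $\eta>0$, choose a density point $\tau_0>f(y)-\eta$ of $A(y)$, and put $I=[\tau_0,\tau_0+\eps)$.

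If $\tau\in A^\eps(y)$ and $\tau\le f(y)-\eta$, then the representative of $\tau$ modulo $\eps$ in $I$ has the form $\tau+i\eps$ with $i\ge1$. It therefore lies outside $A(y)$. Hence
\[
|A^\eps(y)\cap\{\tau\le f(y)-\eta\}|\le|I\setminus A(y)|=o(\eps).
\]
The part of $A^\eps(y)$ above $f(y)$ is null. Since $g$ is continuous and nonnegative,
\[
\limsup_{\eps\to0}\frac1\eps\int_{A^\eps(y)}g(y,\tau)\,d\tau\le g(y,f(y)).
\]
These averages are bounded by $\sup g$, so Fatou's lemma gives
\begin{equation}\label{top}
\limsup_{\eps\to0}\frac1\eps\int_{A^\eps}g\le\int_Dg(y,f(y))\,dy .
\end{equation}

\emph{Step 3: the swept set is a cylinder.} As $k\to\infty$, the sets $U_{L/\eps}$ increase to $F_L=\bigcup_q(A-qe)$, where $q$ runs over the dyadic rationals in $[0,L]$.

For $y\in D$, the set $A(y)$ has positive measure, so its dyadic translates cover almost all of $\R$. If $a-L<\tau<-a$, any $q$ with $\tau+q\in A(y)$ lies in $(0,L)$. Therefore
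\[
F_L\cap\{a-L<\tau<-a\}=D\times(a-L,-a).
\]
By (P3), \eqref{summed} and \eqref{top},
\[
P(F_L)\le C+L\int_Dg(y,f(y))\,dy .
\]
Divide by $L-2a$ and let $L\to\infty$.
\end{proof}

\begin{proposition}[Volume lost in one step]\label{onestep}
If $E$ is outward minimizing and $A=S_hE$ has positive measure, then
\[
|E|-|A|\ge2h\int_{\Sn}P_e(A_e)\,dm(e)\ge h\,\Lambda(|A|).
\]
\end{proposition}

\begin{proof}
The function $\delta=\delta_E$ is Lipschitz, has compact support, and satisfies $h_W(\nabla\delta)\le1$. It vanishes almost everywhere outside $E$, and so does its gradient.

Let $f^+(y)$ and $f^-(y)$ be the essential supremum and infimum of $A(y)$. By \eqref{inward}, Lemma \ref{sweep} applies with $g=\delta/h$ in both directions $\pm e$. Thus
\begin{align*}
2hP_e(A_e)&\le\int_{A_e}\big(\delta(y,f^+(y))+\delta(y,f^-(y))\big)\,dy\\
&\le\int_{A_e}\int_{\R\setminus[f^-(y),f^+(y)]}|\partial_\tau\delta|\,d\tau\,dy
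\le\int_{E\setminus A}|\nabla\delta\cdot e|\,dx .
\end{align*}
Integrate against $m$. By \eqref{zonoid}, the right side becomes $\int_{E\setminus A}h_W(\nabla\delta)\le|E\setminus A|$. Since $A\subset E$, the claim follows.
\end{proof}

\section{Shadows and volume}\label{LWsec}

We recall the volume formulas for a zonoid and its shadows \cite[Section 5.3]{Sch}:
\begin{equation}\label{dets}
|W|=\frac{2^N}{N!}\int|\det(e_1,\dots,e_N)|\,dm^{\otimes N},\qquad
|W_e|=\frac{2^n}{n!}\int|\det(e,e_1,\dots,e_n)|\,dm^{\otimes n}.
\end{equation}
They show that
\[
d\gamma(e)=\frac{2|W_e|}{N|W|}\,dm(e)
\]
is a probability measure. It is the common marginal of the probability measure proportional to $|\det|\,dm^{\otimes N}$.

If $|A|>0$, the function $e\mapsto|A_e|$ is bounded above and bounded away from zero. It is also lower semicontinuous, being the supremum over $k$ of the continuous functions $\int_{e^\perp}\min\{1,k\mathcal H^1(A\cap(y+\R e))\}\,dy$.

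\begin{lemma}\label{LW}
Every set $A$ of positive measure satisfies
\[
\int_{\Sn}\log\frac{|A_e|}{|W_e|}\,d\gamma(e)\ge\frac nN\log\frac{|A|}{|W|}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that every zonoid $Z$, with generating measure $\mu$, satisfies
\begin{equation}\label{linear}
2\int_{\Sn}|A_e|\,d\mu(e)\ge N|A|^{n/N}|Z|^{1/N}.
\end{equation}
Put $\psi(\tau)=\sqrt{1+\tau^2}$ and $\Psi(p)=\int\psi(p\cdot e)\,d\mu(e)$. Then $D^2\Psi>0$, and $\nabla\Psi$ maps $\R^N$ injectively into $Z$. Its image contains the interior of $Z$, because $\Psi(p)-x\cdot p\ge h_Z(p)-x\cdot p$ is coercive for interior points $x$. Hence
\[
M_\rho:=\int_{|p|<\rho}\det D^2\Psi\,dp\longrightarrow|Z|\qquad\text{as }\rho\to\infty .
\]

By Brenier's theorem \cite{Bre}, there is a Lipschitz convex function $w$ on $\R^N$ whose gradient transports normalized Lebesgue measure on $A$ to $M_\rho^{-1}\det D^2\Psi\,dp$ on $\{|p|<\rho\}$. By McCann's theorem \cite{McC}, its Alexandrov Hessian satisfies
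\[
\det D^2\Psi(\nabla w)\,\det D^2w=M_\rho/|A|\qquad\text{a.e. in }A.
\]
Both matrices are positive semidefinite, so the arithmetic--geometric mean inequality gives
\[
N\Big(\frac{M_\rho}{|A|}\Big)^{1/N}\le\operatorname{tr}\big(D^2\Psi(\nabla w)D^2w\big)
=\int_{\Sn}\psi''(\partial_ew)\,D^2w(e,e)\,d\mu(e).
\]
On each line parallel to $e$, the function $\psi'(\partial_ew)$ is nondecreasing with values in $(-1,1)$. The last integrand is its derivative almost everywhere. Its integral over $A$ is therefore at most $2|A_e|$. Integrating over $A$ and letting $\rho\to\infty$ proves \eqref{linear}.

\emph{Step 2.} Take $d\mu=\lambda\,dm$ with $\lambda(e)=|W_e|/|A_e|$. The left side of \eqref{linear} is then $N|W|$. By \eqref{dets} and Jensen's inequality,
\[
\log\frac{|Z|}{|W|}\ge N\int\log\lambda\,d\gamma .
\]
Thus $|W|\ge|A|^{n/N}|W|^{1/N}\exp\int\log\lambda\,d\gamma$, which is the claim.
\end{proof}

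\section{Proof of the main results}\label{mainsec}

\begin{proof}[Proof of Theorem \ref{general}]
Let $E_j=S_h^jU^*$, $v_j=|E_j|$ and $k=\lfloor t/h\rfloor$. By Lemma \ref{scheme}, the sets $E_j$ decrease, are outward minimizing, and contain $S_h^jU$. Let $O$ be as in Definition \ref{flowdef}. Since $K_t$ is compact and nonempty, for small $h$ we have
\[
v_k\ge|O|>|K_t|.
\]
If $\Lambda(|O|)=0$, the integral in the theorem is infinite. So assume $\Lambda(|O|)>0$ and $t>0$.

Proposition \ref{onestep} gives $v_j-v_{j+1}\ge h\Lambda(v_{j+1})$ for $j<k$. In particular $\Lambda(v_1)\le|U^*|/h$. For $1\le j<k$, the monotonicity of $\Lambda$ yields
\[
\int_{v_{j+1}}^{v_j}\frac{dv}{\Lambda(v)}\ge h\,\frac{\Lambda(v_{j+1})}{\Lambda(v_j)}
\ge h\Big(1+\log\frac{\Lambda(v_{j+1})}{\Lambda(v_j)}\Big).
\]
Summing over $j$,
\[
\int_{|K_t|}^{|U^*|}\frac{dv}{\Lambda(v)}\ge h(k-1)+h\log\frac{h\Lambda(|O|)}{|U^*|}.
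\]
The right side tends to $t$ as $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crystal}]
The Wulff inequality states that $P_\varphi(E)\ge N|E|^{n/N}|Y|^{1/N}$, with equality for $|E|>0$ only on homothets of $Y$ \cite{FM}. The restriction of $\varphi$ to $e^\perp$ has Wulff shape $Y_e$. So \eqref{cylex} and the Wulff inequality in $e^\perp$ give
\[
(P_\varphi)_e(A_e)\ge n|A_e|^{\frac{n-1}n}|Y_e|^{\frac1n}.
\]
Apply Jensen's inequality, and then Lemma \ref{LW} to both $A$ and $Y$:
\begin{align*}
2\int(P_\varphi)_e(A_e)\,dm
&\ge nN|W|\int\Big(\frac{|A_e|}{|W_e|}\Big)^{\frac{n-1}n}\Big(\frac{|Y_e|}{|W_e|}\Big)^{\frac1n}d\gamma\\
&\ge nN|W|\Big(\frac{|A|}{|W|}\Big)^{\frac{n-1}N}\Big(\frac{|Y|}{|W|}\Big)^{\frac1N}.
\end{align*}
Since $|W|=|Y|$, this says $\Lambda(r^N|Y|)\ge nN|Y|r^{n-1}$.

Write $|U^*|=R_U^N|Y|$ and $|K_t|=r^N|Y|$. If $K_t\ne\varnothing$, Theorem \ref{general} gives
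\begin{equation}\label{radii}
2nt\le R_U^2-r^2 .
\end{equation}
On the other hand,
\begin{equation}\label{chain}
R_U^nP_\varphi(Y)\le P_\varphi(U^*)\le P_\varphi(U).
\end{equation}
Taking the infimum over $U$ proves \eqref{crystalbound}. If $W=Y$, the flow of $RY$ is $\sqrt{R^2-2nt}\,Y$ \cite{CMP2}, which attains both bounds.

Suppose now that $\Text(K)=R^2/(2n)>0$. Choose open sets $U_j\supset K$ with $P_\varphi(U_j)\to P_\varphi(RY)$. By (P4) they may be taken in a fixed ball. By \eqref{radii} and \eqref{chain}, $R_{U_j}\to R$. A subsequence of $U_j^*$ converges in $L^1$ to a set $E\supset K$ with $|E|=|RY|$ and $P_\varphi(E)\le P_\varphi(RY)$. Hence $E$ is a translate of $RY$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fractional}]
Here $W=B^N$. We use the fractional isoperimetric inequality: in every dimension, balls minimize $P_s$ at given volume \cite{AL,FS}.

For $J(z)=|z|^{-N-s}$, the lower bound in \eqref{cylex} is a constant multiple of the $s$-perimeter of $D$ in $e^\perp$. Therefore
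\[
(P_s)_e(D)\ge\kappa\,\omega_n\Big(\frac{|D|}{\omega_n}\Big)^{\frac{n-s}n},\qquad
\kappa=\frac1{\omega_n}\int_{\R^N}\frac{|B^n\setminus(B^n+z')|}{|z|^{N+s}}\,dz .
\]
Jensen's inequality and Lemma \ref{LW} give $\Lambda(\omega_Nr^N)\ge\kappa N\omega_Nr^{n-s}$.

Let $R$ be the radius of $B$. As in \eqref{chain}, we have $\inf_U|U^*|\le\omega_NR^N$. If $K_t\neq\varnothing$ and $|K_t|=\omega_Nr^N$, Theorem \ref{general} now yields
\[
(1+s)\kappa\,t\le R^{1+s}-r^{1+s}.
\]
The radius of $B_t$ satisfies the same relation with equality, with $\kappa$ replaced by the curvature of the unit ball. By scaling, that curvature is
\[
\kappa_0=\frac{(N-s)P_s(B^N)}{N\omega_N}.
\]
It remains to show that $\kappa_0/\kappa=\theta_{n,s}$ and to prove \eqref{thetabound}.

Put $\ell(y)=2\sqrt{1-|y|^2}$. Slicing along lines parallel to $z$ gives
\[
|B^k\setminus(B^k+z)|=\int_{B^{k-1}}\min(\ell,|z|)\,dy .
\]
We also have
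\[
\int_0^\infty\frac{\min(\ell,b\rho)}{\rho^{1+s}}\,d\rho=\frac{b^s\ell^{1-s}}{s(1-s)},\qquad
I_k:=\int_{B^{k-1}}\ell^{1-s}dy=2^{1-s}\pi^{\frac{k-1}2}\frac{\Gamma(\frac{3-s}2)}{\Gamma(\frac{k+2-s}2)} .
\]
In polar coordinates we obtain
\[
\kappa_0=\frac{(N-s)I_N}{s(1-s)},\qquad
\kappa=\frac{I_n}{s(1-s)\,\omega_n}\int_{\Sn}|\xi'|^s\,d\xi .
\]
The last integral equals $n\omega_n\sqrt\pi\,\Gamma(\frac{n+s}2)/\Gamma(\frac{n+1+s}2)$. Moreover,
\[
(N-s)\frac{I_N}{I_n}=2\sqrt\pi\,\frac{\Gamma(\frac{n+2-s}2)}{\Gamma(\frac{n+1-s}2)}.
\]
Dividing gives \eqref{theta}.

Finally, let $q(x)=\log\Gamma(x+\frac12)-\log\Gamma(x)$ and $a=n/2$. Since $q(a)+q(a+\frac12)=\log a$,
\[
\log\theta_{n,s}=q\big(a+\tfrac s2\big)+q\big(a+\tfrac{1-s}2\big)-q(a)-q\big(a+\tfrac12\big)
=-\int_0^{\frac s2}\!\!\int_0^{\frac{1-s}2}q''(a+\alpha+\beta)\,d\alpha\,d\beta .
\]
The series $(\log\Gamma)''(x)=\sum_{j\ge0}(x+j)^{-2}$ shows that $0<-q''(x)\le x^{-2}$. Hence $0<\log\theta_{n,s}\le s(1-s)/n^2$. The concavity of $q$ shows that the maximum over $s$ occurs at $s=\frac12$.
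\end{proof}

\begin{proof}[Proof of Theorem \ref{kubota}]
Choose a smooth compactly supported vector field $X$ with $|X|\le1$ that equals, near $\partial\Omega$, the outward gradient of the signed distance. Then $\operatorname{div}X=H$ on $\partial\Omega$. For $F\subset\Omega$,
\[
\Per(\Omega)-\Per(F)\le\int_{\Omega\setminus F}\operatorname{div}X .
\]
So Lemma \ref{sweep} applies with $A=\Omega$ and $g=(\operatorname{div}X)^+$. The points $(y,f(y))$ lie on $\partial\Omega$ and satisfy $\nu\cdot e\ge0$. By \eqref{cylex} and the area formula,
\[
\Per(\Omega_e)\le\int_{\Omega_e}H^+(y,f(y))\,dy\le\int_{\partial\Omega}H^+(\nu\cdot e)^+\,d\mathcal H^n .
\]
Integrate over $e$, using $\int_{\Sn}(\nu\cdot e)^+de=\omega_n$.
\end{proof}

\subsection{Some remarks and problems}

\begin{remark}
Suppose that the sets $K_t$ decrease in time. The volume bounds in Theorems \ref{crystal} and \ref{fractional} then control the distribution function of the arrival time, and hence all its $L^p$ norms. For $W=Y$ the resulting estimates are optimal. They extend the arrival time estimates of \cite{CDPY}.
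\end{remark}

\begin{remark}
The method leaves three questions open.
\begin{enumerate}
\item Does Theorem \ref{fractional} hold with factor $1$? The loss occurs in Lemma \ref{sweep}. Sweeping fills the region behind the set, which lowers the nonlocal curvature of the visible boundary even for a ball.
\item Does \eqref{crystalbound} hold for $W=Y$ when $Y$ is not a zonoid? Our proof needs \eqref{zonoid} to split the mobility into directions.
\item Does the Minkowski inequality between total mean curvature and area hold for all mean convex domains when $n\ge3$? For $n=2$ this was recently proved in \cite{LL,FoM,LW}. Theorem \ref{kubota} extends the estimate of Topping used in \cite{LW}. It does not settle the question, because shadows do not detect hidden parts of the boundary.
\end{enumerate}
\end{remark}

\end{document}
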